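\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{THEOREM}{Theorem}
\newtheorem{LEMMA}[THEOREM]{Lemma}
\newtheorem{PROPOSITION}[THEOREM]{Proposition}

\begin{document}

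\begin{center}
\Large\textbf{On the ultralocal $r$-matrix structure of sigma models on
non-Hermitian symmetric spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{abstract}
The Lax connection of a symmetric space sigma model has a non-ultralocal
Poisson bracket. Gauge transformations removing this defect are known for
Hermitian targets. We construct them for many non-Hermitian targets, including
$E_8/Spin(16)$, $E_7/SU(8)$, the exceptional quaternion-K\"ahler symmetric
spaces and an infinite family of real Grassmannians. They are local and are
defined for generic values of the currents. With respect to the canonical
bracket, the new Lax matrix is governed by the rational $r$-matrix. We also
determine all irreducible symmetric spaces that admit a gauge of this form.
\end{abstract}

\section{Introduction}

Two-dimensional sigma models on symmetric spaces are basic examples of
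integrable relativistic field theories \cite{Pohlmeyer,ZM,EF}. Their
Hamiltonian theory has a well-known defect: the Poisson bracket of the Lax
matrix contains the derivative of the delta function \cite{Maillet}. As a
result, the brackets of the transition matrices need a regularization, and the
quantum inverse scattering method loses its starting point. This is the
problem of non-ultralocality, and it is still regarded as a main obstacle to
quantization (see e.g.\ \cite{LM}).

One way around the problem is to change the Poisson structure \cite{FR,DMV}.
Another is to keep the canonical bracket and look for a field-dependent gauge
transformation that removes the offending term. This has been achieved for the
two-sphere \cite{Bytsko,BKL}, for Hermitian symmetric spaces \cite{BZ}, and for
para-complex cosets and flag manifolds \cite{DKLMV,CY,Bykov}. All these
constructions rest on a complex or para-complex structure of the target. To our
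knowledge, no ultralocal Lax matrix has been found for any irreducible
symmetric space without such a structure. The purpose of this paper is to
find out whether there are any.

Let $\g$ be a complex semisimple Lie algebra with an involution $\sigma$, and
let $\g=\fk\oplus\fp$ be the decomposition into the $\pm1$ eigenspaces. We
assume that the pair is irreducible. Thus either $\g$ is simple, or $\sigma$
exchanges two simple ideals, which is the case of the principal chiral model.
Let $G$ be the adjoint group, $K$ the connected subgroup with Lie algebra
$\fk$, and $\la\,,\ra$ a non-zero multiple of the Killing form. The target is
$M=G/K$, of dimension $m=\dim\fp$. We work with holomorphic objects, which can
be restricted to any real form, and we name $M$ after its compact form. The
fields are $g(x)\in G$ and $\Pi(x)\in\fp$, taken up to $K$-valued gauge
transformations. With $\partial=\partial_x$ we put
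\be
 j=g^{-1}\partial g,\qquad P_\pm=\tfrac12(\Pi\pm j_\fp).
\ee
The Hamiltonian and the standard Lax matrix are
\be
 H=\int\big(\la P_+,P_+\ra+\la P_-,P_-\ra\big)\,\dd x,\qquad
 \cL(u)=j_\fk+u^{-1}P_+-uP_-.
\label{Lax}
\ee

A \emph{local function} is a holomorphic function of the canonical coordinates
of $T^*M$ and of finitely many of their $x$-derivatives, defined on some open
set of jets. A \emph{local gauge transformation} is a $G$-valued map $h$,
rational in $u$, whose coefficients are local functions. It acts by
$\cL^h=h\cL h^{-1}-(\partial h)h^{-1}$. We call $h$ a \emph{Gaudin gauge} if
\be
 \cL^h=\frac{\cS_+}{\zeta-1}+\frac{\cS_-}{\zeta+1},\qquad
 \zeta=\frac{1+u^2}{1-u^2},
\label{Gaudin}
\ee
where the $\g$-valued local functions $\cS_\pm$ satisfy, for all $a,b\in\g$,
\be
\begin{split}
 \{\la a,\cS_\pm(x)\ra,\la b,\cS_\pm(y)\ra\}
   &=\la[a,b],\cS_\pm(x)\ra\,\delta(x-y),\\
 \{\la a,\cS_+(x)\ra,\la b,\cS_-(y)\ra\}&=0.
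\end{split}
\label{currents}
\ee
The ultralocal Lax matrices of the Hermitian models have this form. Our main
result, Theorem \ref{T_class}, shows that the non-Hermitian spaces with a
Gaudin gauge are exactly the Grassmannians $SO(p+q)/SO(p)SO(q)$ with $p$ even
and $4\le p\le q+1$, together with the seven exceptional spaces
\be
\begin{gathered}
 G_2/SO(4),\qquad F_4/Sp(3)Sp(1),\qquad E_6/SU(6)SU(2),\\
 E_7/Spin(12)SU(2),\qquad E_8/E_7\,SU(2),\\
 E_7/SU(8),\qquad E_8/Spin(16).
\end{gathered}
\label{list}
\ee
For these spaces $h$ depends algebraically on $P_\pm$, and it is defined when
$(P_+,P_-)$ avoids a proper algebraic subset. Theorem \ref{T_regular} shows
that some such restriction is unavoidable.

Our method comes from Pusztai's work on the rational
Ruijsenaars--Schneider--van Diejen system \cite{Pusztai}, which builds on
\cite{ABT}. There the Lax matrix is extended off the constraint surface of a
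symplectic reduction by means of a local section $\varphi$ of the gauge
action. The extension is a gauge transform of a matrix with trivial brackets.
Hence the whole $r$-matrix comes from two terms, the bracket of $\varphi$ with
that matrix and the bracket of $\varphi$ with itself. We use this observation
to choose the section: we find a gauge condition for which both terms vanish.

Section \ref{S_prelim} contains the Lie theory, the local section and the
reduction. In Section \ref{S_r} we construct the local extensions and compute
their brackets, assuming that the Lie algebra contains what we call an
admissible pair. The outcome is Theorem \ref{T_r}, and Theorem \ref{T_dyn}
gives the corresponding Lax pair. In Section \ref{S_class} we exhibit
admissible pairs for the spaces above and rule out the remaining ones.
Section \ref{S_disc} describes what is left open.

\section{Preliminaries}
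\label{S_prelim}

\subsection{Gradings and local sections}

Suppose that $\xi\in\g$ is semisimple and that the eigenspaces $\g_i$ of
$\ad\xi$ satisfy
\be
 \fk=\g_{-2}\oplus\g_0\oplus\g_2,\qquad \fp=\g_{-1}\oplus\g_1.
\label{grading}
\ee
We write $X^{[i]}$ for the component of $X\in\g$ in $\g_i$, and $X^>$, $X^<$
for the sums of its components of positive and of negative degree. The
centralizer $G_0$ of $\xi$ is a connected subgroup of $K$, and its orbits in
$\g_{\pm1}$ are cones. There are only finitely many of them \cite{Vinberg}.
For $S\in\g_{\pm1}$ put
\be
 N(S)=\{Y\in\g_{\mp1}\mid[S,Y]=0\}.
\ee
This is the annihilator in $\g_{\mp1}$ of the tangent space $[\g_0,S]$ of the
orbit through $S$.

We call a pair $(S,F)\in\g_1\times\g_{-1}$ \emph{admissible} if
\begin{itemize}
\item[(A1)] $[\g_1,S]=\g_2$;
\item[(A2)] $\ad F$ maps $N(S)$ bijectively onto $\g_{-2}$.
\end{itemize}
By duality, (A1) says that $\ad S$ is injective on $\g_{-2}$. Likewise, (A2)
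says that $Z\mapsto[Z,F]$ induces an isomorphism $\g_2\to\g_1/[\g_0,S]$.

Until the end of Section \ref{S_r} we fix an admissible pair. Let $\kappa$ be
a Chevalley involution with $\kappa(\xi)=-\xi$, and set
$\Omega_+=G_0\cdot S\subset\g_1$ and $\Omega_-=\kappa(\Omega_+)\subset\g_{-1}$.
Let $\Sigma$ be the set of points $P=(P_+,P_-)\in\fp\times\fp$ for which
$P_\pm^{[\pm1]}\in\Omega_\pm$ and the two maps
\be
 \g_{\pm2}\longrightarrow\g_{\pm1}\big/[\g_0,P_\pm^{[\pm1]}],\qquad
 Z\mapsto[Z,P_\pm^{[\mp1]}],
\label{normal}
\ee
are bijective. It is a smooth, locally closed, $G_0$-stable subvariety, and it
contains $(S+F,\kappa(S+F))$. We call the points of $\cR=K\cdot\Sigma$
\emph{regular}.

\begin{PROPOSITION}
\label{P_section}
The set $\cR$ is Zariski open and dense in $\fp\times\fp$. Near each point of
$\Sigma$ there is a holomorphic $K$-valued function $\varphi$ such that
\be
 \varphi(P)^{-1}\cdot P\in\Sigma,\qquad \varphi|_\Sigma=1,\qquad
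 \varphi(k^{-1}\cdot P)\in k^{-1}\varphi(P)\,G_0,
\label{section}
\ee
for all $k\in K$ close to $1$.
\end{PROPOSITION}

\begin{proof}
The normal space of $\Sigma$ at $P$ is the direct sum of the two quotients in
(\ref{normal}). For $Z\in\g_{\pm2}$ the vector $[Z,P_\mp]$ lies in
$\g_{\pm1}$, so it contributes nothing to the normal space. Therefore the
infinitesimal action maps $\g_2\oplus\g_{-2}$ isomorphically onto the normal
space. In particular the morphism $K\times\Sigma\to\fp\times\fp$ is smooth,
and its image is open.

By the inverse function theorem, each nearby $P$ is uniquely of the form
$e^Z\cdot P'$, with $Z\in\g_2\oplus\g_{-2}$ small and $P'\in\Sigma$ close to
the given point. Put $\varphi(P)=e^Z$. To get the last property in
(\ref{section}), factorize $k^{-1}\varphi(P)=e^{Z'}g_0$ with
$Z'\in\g_2\oplus\g_{-2}$ and $g_0\in G_0$. Since $\Sigma$ is $G_0$-stable,
uniqueness gives $\varphi(k^{-1}\cdot P)=e^{Z'}$.
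\end{proof}

\subsection{The sigma model from symplectic reduction}

The extended phase space consists of fields $(g,\pi)$ with values in
$G\times\g\cong T^*G$. Let $\nabla^G$ and $\nabla^\g$ denote the variational
gradients dual to $g^{-1}\delta g$ and $\delta\pi$. The Poisson bracket is
\be
\begin{split}
 \{\cF,\cH\}^{\rm ext}=\int\Big(&\la\nabla^G\cF,\nabla^\g\cH\ra
 -\la\nabla^\g\cF,\nabla^G\cH\ra\\
 &-\la\pi,[\nabla^\g\cF,\nabla^\g\cH]\ra\Big)\,\dd x.
\end{split}
\label{PB}
\ee
All our functionals are local functions smeared with compactly supported test
functions, so we may always restrict $x$ to a short interval.

The $K$-valued gauge transformations act by
$(g,\pi)\mapsto(gk,\Ad_{k^{-1}}\pi)$, with momentum map $\pi_\fk$. Reduction at
$\pi_\fk=0$ gives the canonical phase space of the sigma model, with
$\Pi=\pi_\fp$. The bracket of two reduced functionals is the bracket
(\ref{PB}) of any extensions that are invariant under gauge transformations
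near the identity, evaluated on the constraint surface. We extend $P_\pm$ as
$\frac12(\pi\pm j)_\fp$. Under a gauge transformation, $P_\pm$ goes to
$\Ad_{k^{-1}}P_\pm$ and $\cL$ goes to $\cL^{k^{-1}}$.

\begin{LEMMA}
\label{L_shift}
Put $\varpi=\pi+[\xi,j]$. In the variables $(g,\varpi)$ the bracket is again
given by (\ref{PB}), with $\varpi$ in place of $\pi$. Moreover,
\be
 \varpi^{[0]}=\pi^{[0]},\qquad \varpi^{[\pm1]}=2P_\pm^{[\pm1]},\qquad
 \varpi^{[\pm2]}=\pi^{[\pm2]}\pm2j^{[\pm2]}.
\label{varpi}
\ee
\end{LEMMA}

\begin{proof}
For a compactly supported variation $\vartheta=g^{-1}\delta g$ we have
$\delta j=\partial\vartheta+[j,\vartheta]$. Hence
$\int\la[\xi,j],\vartheta\ra\,\dd x=\delta\int\la\xi,j\ra\,\dd x$. So the
momentum is shifted by a closed one-form, and such a shift is canonical.
Formula (\ref{varpi}) follows by taking components.
\end{proof}

\section{The ultralocal $r$-matrix structure}
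\label{S_r}

\subsection{Local extensions of the currents}

On the extended phase space we introduce the currents
\be
 \bS^0_+=\Ad_g\varpi^>,\qquad \bS^0_-=\Ad_g\varpi^<.
\ee
They are invariant under $G_0$-valued gauge transformations, because these act
on $\varpi$ by conjugation and preserve the grading. If $\g_2\neq0$, they are
not invariant under all $K$-valued ones.

Consider fields for which $(P_+,P_-)$ is regular at some point $x_0$. After a
constant gauge transformation we may assume that this value lies in $\Sigma$.
For $x$ near $x_0$, and for nearby fields, let $\varphi=\varphi(P_+,P_-)$ be
as in Proposition \ref{P_section}, and define
\be
 \bS_\pm(g,\pi)=\bS^0_\pm(g\varphi,\Ad_{\varphi^{-1}}\pi).
\label{ext}
\ee

\begin{LEMMA}
\label{L_ext}
The functions $\bS_\pm$ are invariant under gauge transformations near the
identity, so they are extensions of local functions $\cS_\pm$ of the sigma
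model. The local gauge transformation
\be
 h=g\,\varphi\,u^{-\xi}\varphi^{-1}
\label{h}
\ee
brings the Lax matrix (\ref{Lax}) to the form (\ref{Gaudin}), with these
$\cS_\pm$.
\end{LEMMA}

\begin{proof}
The invariance follows from the last property in (\ref{section}) and the
$G_0$-invariance of $\bS^0_\pm$. For the second claim we replace $g$ by
$g\varphi$, which reduces it to the case $\varphi=1$. Conjugation by
$u^{-\xi}$ multiplies $\g_i$ by $u^{-i}$, and $\cL(1)=j$. Using (\ref{varpi})
with $\pi_\fk=0$, we find
\be
\begin{split}
 \Ad_{g^{-1}}\cL^h&=u^{-\xi}\cL u^{\xi}-j\\
 &=(u^{-2}-1)\big(j^{[2]}+P_+^{[1]}\big)+(u^2-1)\big(j^{[-2]}-P_-^{[-1]}\big)\\
 &=\tfrac12(u^{-2}-1)\,\varpi^>+\tfrac12(1-u^2)\,\varpi^<.
\end{split}
\label{compute}
\ee
The two coefficients are $1/(\zeta-1)$ and $1/(\zeta+1)$.
\end{proof}

\subsection{Computing the brackets}

We begin with the currents $\bS^0_\pm$. Lemma \ref{L_shift} and the next
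Proposition are the mechanism behind the known flag manifold models
\cite{DKLMV,CY,Bykov}. Here the flag manifold is $G/G_0$, a twistor space of
$M$ in the sense of \cite{BR}.

\begin{PROPOSITION}
\label{P_free}
On the surface $\varpi^{[0]}=0$, the extended brackets of $\bS^0_\pm$ are
given by (\ref{currents}).
\end{PROPOSITION}

\begin{proof}
The currents contain no derivatives of $g$ and $\varpi$. By Lemma
\ref{L_shift} it is therefore enough to compute on $T^*G$. The functions
$\la a,\bS^0_\pm\ra$ are the momenta of the vector fields
\be
 V_a^+(g)=g\,(\Ad_{g^{-1}}a)^<,\qquad V_a^-(g)=g\,(\Ad_{g^{-1}}a)^>.
\ee
Let $Q_\pm$ be the parabolic subgroups with Lie algebras
$\g_0\oplus\g_{\pm1}\oplus\g_{\pm2}$. The differential of the map
$G\to G/Q_+\times G/Q_-$ has kernel $g\,\g_0$. It sends $V^+_a$ to the
infinitesimal action of $a$ on the first factor, and $V_a^-$ to that on the
second. Consequently $[V^\pm_a,V^\pm_b]+V^\pm_{[a,b]}$ and $[V_a^+,V_b^-]$
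take values in $g\,\g_0$, and their momenta vanish when $\varpi^{[0]}=0$. It
remains to recall that the bracket of two momenta is minus the momentum of the
commutator.
\end{proof}

Next we examine the contributions of $\varphi$. For a test function $a(x)$ put
$\cF=\int\la a,\bS_\pm\ra\,\dd x$, and let $\cF^0$ be the same functional built
from $\bS^0_\pm$.

\begin{PROPOSITION}
\label{P_vanish}
Suppose that $\pi_\fk=0$ and $(P_+,P_-)\in\Sigma$ on the interval considered,
and put $\cN=N(\varpi^{[1]})\oplus N(\varpi^{[-1]})$. At these fields the
following hold.
\begin{itemize}
\item[(i)] $\delta\cF=\delta\cF^0+\int\la Y,\delta\varpi\ra\,\dd x$ for some
$Y(x)\in\cN(x)$.
\item[(ii)] For $Y\in\cN$, the variation $\delta g=gY$,
$\delta\varpi=[\varpi,Y]$ annihilates $\bS^0_+$ and $\bS^0_-$.
\item[(iii)] $\la\varpi,[Y,Y']\ra=0$ for all $Y,Y'\in\cN$.
\end{itemize}
\end{PROPOSITION}

\begin{proof}
(i) Here $\varphi=1$, so $\delta\cF-\delta\cF^0$ is the variation of $\cF^0$
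under the infinitesimal gauge transformation $\delta\varphi$. After an
integration by parts, it is the integral of a linear form in
$\delta\varphi(x)$. Since $\varphi$ is constant on $\Sigma$, the element
$\delta\varphi(x)$ depends only on the normal component of $\delta P(x)$. By
(\ref{varpi}), this component is given by the classes of
$\delta\varpi^{[\pm1]}(x)$ modulo $[\g_0,\varpi^{[\pm1]}]$. The linear forms
on these classes are the elements of $\cN(x)$.

(ii) Let $Y\in N(\varpi^{[1]})$, so that $Y$ has degree $-1$. Then
\be
\begin{split}
 \Ad_{g^{-1}}\delta\bS^0_+&=[Y,\varpi^>]+[\varpi,Y]^>=[Y,\varpi^{[1]}]=0,\\
 \Ad_{g^{-1}}\delta\bS^0_-&=[Y,\varpi^<]+[\varpi,Y]^<=[\varpi^{[0]},Y]=0.
\end{split}
\ee
The case $Y\in N(\varpi^{[-1]})$ is symmetric.

(iii) If $Y$ and $Y'$ have opposite degrees, the claim follows from
$\varpi^{[0]}=0$. Let both lie in $N(\varpi^{[1]})$. Condition (A1) holds on
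the whole orbit $\Omega_+$, so
\be
 \varpi^{[2]}=[Z,\varpi^{[1]}]\quad\text{for some }Z\in\g_1.
\label{Z}
\ee
Hence $\la\varpi,[Y,Y']\ra=\la Z,[\varpi^{[1]},[Y,Y']]\ra=0$. The remaining
case is symmetric.
\end{proof}

Let $C\in\g\otimes\g$ be the tensor dual to $\la\,,\ra$, and let the
subscripts $1$ and $2$ label the tensor factors.

\begin{THEOREM}
\label{T_r}
Assume that the grading (\ref{grading}) has an admissible pair. Then, near any
jet with regular $(P_+,P_-)$, the transformation (\ref{h}) is a Gaudin gauge.
With respect to the canonical bracket of the sigma model,
\be
 \{\cL^h_1(\zeta,x),\cL^h_2(\zeta',y)\}
 =\Big[\frac{C}{\zeta'-\zeta},\,\cL^h_1(\zeta,x)+\cL^h_2(\zeta',x)\Big]
 \delta(x-y).
\label{r}
\ee
Each of the currents $\cS_\pm$ takes its values in a single nilpotent orbit of
dimension $m$.
\end{THEOREM}

\begin{proof}
Let $\cF$ and $\cH$ be smeared components of $\bS_+$ or $\bS_-$. By gauge
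invariance we may evaluate their bracket at a representative with
$(P_+,P_-)\in\Sigma$. Insert Proposition \ref{P_vanish}(i) for both
functionals into (\ref{PB}), written in the variables $(g,\varpi)$. Up to
sign, the two mixed terms are the derivatives of $\cF^0$ and $\cH^0$ along
variations of the type (ii), so they vanish. The term containing both
corrections is $-\int\la\varpi,[Y,Y']\ra\,\dd x$, which vanishes by (iii).
Thus
\be
 \{\cF,\cH\}^{\rm ext}=\{\cF^0,\cH^0\}^{\rm ext},
\ee
and Proposition \ref{P_free} gives (\ref{currents}).

In tensor form, the bracket of $\cS_\pm$ with itself is
$[C,\cS_{\pm,1}]\,\delta(x-y)$. Formula (\ref{r}) now follows from
(\ref{Gaudin}), the identity $[C,X_1+X_2]=0$, and partial fractions.

By (\ref{Z}) we have $\varpi^>=\Ad_{e^Z}\varpi^{[1]}$, so $\cS_+$ is conjugate
to $S$. The ranks of $\ad S$ on $\g_i$ and on $\g_{-i-1}$ agree by duality.
Using (A1) and (A2), we obtain
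\be
 \rk\ad S=2\dim[\g_0,S]+2\dim[\g_1,S]=2\dim\g_1=m.
\ee
The same argument applies to $\cS_-$.
\end{proof}

So the product of the two orbits has the same dimension as $T^*M$. To describe
the dynamics, put $\partial_\pm=\frac12(\partial_t\pm\partial_x)$. Along a
solution we have $g^{-1}\partial_\pm g=A_\pm+P_\pm$ with $A_\pm\in\fk$, and
the field equations read
\be
 \partial_\mp P_\pm+[A_\mp,P_\pm]=0.
\label{eom}
\ee
They express the flatness of the connection $\cL_\pm=A_\pm+u^{\mp1}P_\pm$,
whose spatial component is $\cL=\cL_+-\cL_-$ \cite{EF}.

\begin{THEOREM}
\label{T_dyn}
Along any solution with regular $(P_+,P_-)$ we have
\be
 \cL_\pm^h=\pm\frac{\cS_\pm}{\zeta\mp1},\qquad
 \partial_\mp\cS_\pm=\mp\tfrac12[\cS_+,\cS_-].
\label{ZMeq}
\ee
\end{THEOREM}

\begin{proof}
Choose the representative with $(P_+,P_-)\in\Sigma$. The degree one part of
the equation for $P_+$ in (\ref{eom}) is
\be
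 \partial_-P_+^{[1]}+[A_-^{[0]},P_+^{[1]}]+[A_-^{[2]},P_+^{[-1]}]=0.
\ee
The first two terms are tangent to $\Omega_+$. Since (\ref{normal}) is
injective, $A_-^{[2]}=0$. In the same way $A_+^{[-2]}=0$. The computation
(\ref{compute}) then shows that $\cL^h_+$ is a multiple of $u^{-2}-1$ and
$\cL_-^h$ is a multiple of $u^2-1$. Their difference is (\ref{Gaudin}), which
gives the first formula. The second is obtained from the residues of the zero
curvature equation at $\zeta=\pm1$.
\end{proof}

These are the equations of Zakharov and Mikhailov \cite{ZM}, restricted to a
pair of nilpotent orbits.

\section{The targets with a Gaudin gauge}
\label{S_class}

\subsection{Construction of admissible pairs}

If $M$ is Hermitian, there is a grading with $\g_{\pm2}=0$. Any $S$ in the
open orbit of $G_0$ then forms an admissible pair with $F=0$. The next three
Lemmas treat the new cases.

\begin{LEMMA}
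\label{L_wolf}
The first five spaces in (\ref{list}) have admissible pairs.
\end{LEMMA}

\begin{proof}
These are the quaternion-K\"ahler symmetric spaces of the exceptional groups,
for which $\xi$ can be taken to be the coroot of the highest root $\theta$
\cite{Wolf}. The spaces $\g_{\pm2}$ are lines, and the brackets
$\g_{\pm1}\times\g_{\pm1}\to\g_{\pm2}$ are non-degenerate. Hence (A1) holds
for every $S\ne0$, and a suitable $F$ exists as soon as $\dim N(S)=1$. We thus
need a non-zero orbit of codimension one in $\g_1$.

Let $f$ span $\g_{-2}$, and consider the quartic $\la(\ad X)^4f,f\ra$ on
$\g_1$. Its zero set is $G_0$-stable. In the exceptional types the simple root
$\alpha$ of degree one is long, so $\alpha$ and $\theta-\alpha$ generate a
subalgebra $\mathfrak{sl}_3$. The quartic does not vanish at the principal
nilpotent $e_\alpha+e_{\theta-\alpha}$ of this subalgebra. Its zero set is
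therefore a hypersurface. Being a finite union of orbits, it contains one of
codimension one.
\end{proof}

Geometrically, the quartic evaluated on $P_\pm$ defines a binary quartic on
the twistor line, and our gauge condition selects one of its roots.

\begin{LEMMA}
\label{L_grass}
The space $SO(2k+q)/SO(2k)SO(q)$ has an admissible pair if $q\ge2k-1$.
\end{LEMMA}

\begin{proof}
Realize $\g$ on $\bC^k\oplus\bC^q\oplus\bC^k$, with the standard form on the
middle summand and the outer summands isotropic and dual to each other. Take
$\xi=\mathrm{diag}(1_k,0_q,-1_k)$. The elements of $\g_1$ and $\g_{-1}$ are
\be
 \begin{bmatrix}0&-S^T&0\\0&0&S\\0&0&0\end{bmatrix},\qquad
 \begin{bmatrix}0&0&0\\Y&0&0\\0&-Y^T&0\end{bmatrix},
\ee
and we identify them with the $q\times k$ matrices $S$ and $Y$. The spaces
$\g_{\pm2}$ consist of the skew-symmetric $k\times k$ matrices.

Let $v=(1,\dots,1)^T\in\bC^k$. Since $q\ge2k-1$, there is an injective $S$
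with $S^TS=vv^T$. The bracket of $S$ with $Z\in\g_1$ is $Z^TS-S^TZ$, and $S^T$
is surjective, so (A1) holds. The equations of $N(S)$ are $S^TY=0$ and
$SY^T=YS^T$. Their solutions are
\be
 Y=SW,\qquad W=W^T,\qquad Wv=0,
\ee
which form a space of dimension $k(k-1)/2=\dim\g_{-2}$. Choose $F$ so that
$D=S^TF$ is diagonal with distinct diagonal entries. Then
$[F,Y]=Y^TF-F^TY=WD-DW$. If this vanishes, $W$ is diagonal, and $Wv=0$ forces
$W=0$. This proves (A2).
\end{proof}

\begin{LEMMA}
\label{L_E}
The spaces $E_8/Spin(16)$ and $E_7/SU(8)$ have admissible pairs.
\end{LEMMA}

\begin{proof}
We use the description of $E_8$ by the Hamming code \cite{CS}. There are eight
orthogonal roots $\alpha_\mu$, indexed by $\mu\in\mathbb F_2^3$. The roots are
$\pm\alpha_\mu$ and $\frac12\sum_{\mu\in B}\pm\alpha_\mu$, where $B$ runs over
the fourteen affine planes. Let $(e_\mu,h_\mu,f_\mu)$ be the corresponding
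commuting $\mathfrak{sl}_2$-triples. As a module over them,
\be
 \g=\bigoplus_\mu\mathfrak{sl}_2\ \oplus\ \bigoplus_BU_B,\qquad
 U_B=\bigotimes_{\mu\in B}\bC^2.
\ee
Let $I$ consist of $0$ and the three standard basis vectors of
$\mathbb F_2^3$. Neither $I$ nor its complement is a plane, so
$1\le|B\cap I|\le3$ for all $B$. Each $\nu\notin I$ lies in exactly one plane
$B(\nu)$ with $|B(\nu)\cap I|=3$. To obtain $E_7$, delete one point outside
$I$ together with all planes through it. The rest of the proof applies to both
algebras.

Take $\xi=\frac12\sum_\mu h_\mu$, and let $v_B$ be a lowest vector of $U_B$.
The $v_B$ form a basis of $\g_{-2}$. The $f_\mu$ and the $e_\mu v_B$ with
$\mu\in B$ form a basis of $\g_{-1}$. Hence $m=128$ for $E_8$ and $m=70$ for
$E_7$, which identifies the symmetric spaces.

Put $S=\sum_{\mu\in I}e_\mu$. The operator $\ad S$ preserves each $U_B$, and
it does not kill $v_B$, because $B$ meets $I$. This gives (A1). It kills
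$\sum_{\mu\in B}t_\mu e_\mu v_B$ exactly when $t_\mu=0$ for $\mu\notin I$ and
$t_\mu+t_{\mu'}=0$ for distinct $\mu,\mu'\in B\cap I$. Therefore $N(S)$ has
the basis
\be
\begin{aligned}
 &e_\mu v_B &&\text{for } B\cap I=\{\mu\},\\
 &(e_\mu-e_{\mu'})v_B &&\text{for } B\cap I=\{\mu,\mu'\},\\
 &f_\nu &&\text{for }\nu\notin I.
\end{aligned}
\label{basis}
\ee
Choose distinct non-zero numbers $c_\mu$, and set
\be
 F_0=\sum_{\mu\in I}c_\mu f_\mu,\qquad
 F_1=\sum_{\nu\notin I}e_\nu v_{B(\nu)}.
\ee
The operator $\ad F_0$ sends the vectors (\ref{basis}) to $c_\mu v_B$,
$(c_\mu-c_{\mu'})v_B$ and $0$, respectively. Also,
$[F_1,f_\nu]=-v_{B(\nu)}$. Consider the matrix of
$\ad(F_0+\epsilon F_1)\colon N(S)\to\g_{-2}$ in these bases, and divide the
columns of the $f_\nu$ by $\epsilon$. As $\epsilon\to0$, it tends to a square
matrix with exactly one non-zero entry in each row and column. So (A2) holds
with $F=F_0+\epsilon F_1$ for small $\epsilon\ne0$.
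\end{proof}

\subsection{Obstructions}

Fix local coordinates $X$ on $M$ and a local section $g(X)$, so that
$(X,\Pi)$ are coordinates on $T^*M$. Let $\bK$ be the field of fractions of
the germs of local functions at a given jet. It carries the derivation
$\partial$, which extends to the algebraic closure $\bar\bK$. The components
of $P_+$ are algebraically independent, so $P_+$ is a generic point of $\fp$,
and the same is true of $P_-$.

\begin{LEMMA}
\label{L_inner}
If $\cL^h$ is even in $u$ for some local gauge transformation $h$, then
$\sigma$ is inner.
\end{LEMMA}

\begin{proof}
We have $\sigma(\cL(-u))=\cL(u)$. It follows that the automorphism
$\Phi=\sigma\circ\Ad_{h(-u)^{-1}h(u)}$ commutes with $\partial+\ad\cL(u)$,
that is,
\be
 \partial\Phi=[\Phi,\ad\cL(u)].
\label{Phi}
\ee
Suppose that $\Phi$ depends on $\partial^k\Pi$, with $k\ge0$ maximal. Then the
left side depends on $\partial^{k+1}\Pi$, whereas the right side does not. So
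$\Phi$ is independent of $\Pi$ and its derivatives. Differentiating
(\ref{Phi}) with respect to $\Pi$, we see that $\Phi$ commutes with $\ad\fp$.
Hence $\Phi$ fixes $\fp$, which generates $\g$. Thus $\Phi=1$.
\end{proof}

Note that (\ref{r}) alone forces $\cL^h$ to be even, since its left side has
no pole along $u'=-u$. So for outer $\sigma$, and in particular for the
principal chiral model, no local gauge transformation leads to (\ref{r}),
whatever the poles of $\cL^h$ may be.

\begin{LEMMA}
\label{L_residue}
Let $h$ be a Gaudin gauge. For at least one choice of sign, the pair
$(\cS,P)=(\cS_\pm,P_\pm)$ has the following properties.
\begin{itemize}
\item[(i)] The adjoint orbit of $\cS$ has dimension at most $m$.
\item[(ii)] There is a series $\Gamma=\cS+u^2B(u)$, with
$B\in\g\otimes\bar\bK[[u]]$, that is conjugate to a series $2u(\pm P+O(u))$.
\item[(iii)] The element $\cS$ is nilpotent. If $P$ has $\rho$ non-zero
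eigenvalues in some representation, counted with multiplicity, then
$\rk\cS\ge\rho/2$ in that representation.
\end{itemize}
\end{LEMMA}

\begin{proof}
(i) The matrix of brackets of the components of $\cS_+$ and $\cS_-$ is the
differential operator $\mathsf D\mathsf J\mathsf D^*$. Here $\mathsf J$ is the
constant $2m\times2m$ matrix of the canonical bracket, and $\mathsf D$ is the
Fr\'echet derivative of $(\cS_+,\cS_-)$. Its rank over the skew field of
fractions of $\bK[\partial]$ is thus at most $2m$. By (\ref{currents}), it is
a matrix over $\bK$ of rank $\rk\ad\cS_++\rk\ad\cS_-$. So one of these two
ranks is at most $m$. We treat the upper sign. The other case is obtained by
expanding at $u=\infty$ and renaming $1/u$ as $u$.

(ii) The Cartan decomposition of the loop group gives $h=w\,u^\chi\,b$, where
$w,b\in G(\bar\bK[[u]])$ and $\chi$ is a constant cocharacter. Then
\be
 \cL^h=\Ad_{wu^\chi}\cL^b-(\partial w)w^{-1},\qquad
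 \cL^b=\Ad_b\big(u^{-1}P_++O(1)\big).
\ee
Since $2u^2\cL^h=\cS_++O(u^2)$, the series $\Gamma=2u^2\Ad_{wu^\chi}\cL^b$ has
the required properties.

(iii) By (ii), the eigenvalues of $\Gamma$ vanish at $u=0$, so $\cS$ is
nilpotent. Also, the sum of the principal $\rho\times\rho$ minors of $\Gamma$
has order exactly $\rho$ in $u$. On the other hand, each such minor of
$\cS+u^2B$ has order at least $2(\rho-\rk\cS)$.
\end{proof}

We can now state our main result.

\begin{THEOREM}
\label{T_class}
The sigma model on an irreducible symmetric space $M$ has a Gaudin gauge if
and only if $\sigma$ is inner and $M$ is none of the following:
\begin{itemize}
\item[(a)] $Sp(p+q)/Sp(p)Sp(q)$;
\item[(b)] $F_4/Spin(9)$;
\item[(c)] $SO(p+q)/SO(p)SO(q)$ with $p$ even, $q$ odd and $q\le p-3$.
\end{itemize}
When a Gaudin gauge exists, there is one near every jet for which $(P_+,P_-)$
lies in a certain Zariski open dense subset of $\fp\times\fp$.
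\end{THEOREM}

\begin{proof}
By Cartan's classification \cite{Helgason}, an inner space other than
(a)--(c) is Hermitian, belongs to (\ref{list}), or is a Grassmannian as in
Lemma \ref{L_grass}. Existence therefore follows from Lemmas
\ref{L_wolf}--\ref{L_E}, Proposition \ref{P_section} and Theorem \ref{T_r}.

Conversely, Lemma \ref{L_inner} excludes outer involutions. In the cases
(a)--(c) we show that parts (ii) and (iii) of Lemma \ref{L_residue} contradict
part (i). We use the dimensions of nilpotent orbits as given in \cite{CM},
and the fact that for classical algebras the closure order is the dominance
order of Jordan types.

(a) Let $p\le q$, so that $m=4pq$. In the defining representation $\rho=4p$,
whence $\rk\cS\ge2p$. The Jordan type of $\cS$ then dominates
$[2^{2p},1^{2q-2p}]$, whose orbit has dimension $2p(2q+1)>m$.

(b) Here $m=16$. The only non-zero nilpotent orbit of dimension at most $16$
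is that of a long root vector, which has rank $6$ in the $26$-dimensional
representation. A generic element of $\fp$ is conjugate to a multiple of the
coroot of a short root. The eigenvalues $\pm2$, $\pm1$, $0$ of this coroot
have multiplicities $1$, $8$, $8$. So $\rho=18$ and $\rk\cS\ge9$.

(c) Here $m=pq$. In the defining representation the non-zero eigenvalues of
$P$ are $\pm a_1,\dots,\pm a_q$, and the $a_i^2$ are distinct. So
$\rk\cS\ge q$. The rank of a skew-symmetric matrix is even, hence
$\rk\cS\ge q+1$.

We claim that $\cS^2\ne0$. Otherwise only the two alternating words
contribute to the lowest order of $\tr\Gamma^{2k}$, and (ii) gives
\be
 \tr(2P)^{2k}=2\tr\big(\cS B(0)\big)^k\qquad(k\ge1).
\ee
Thus $\cS B(0)$ has the simple eigenvalues $4a_i^2$. This is impossible,
because
\be
 \det\big(1+s\,\cS B(0)\big)
 =\det\begin{bmatrix}s\,\cS&1\\-1&B(0)\end{bmatrix}
\ee
is the square of a Pfaffian. The claim and the rank bound imply that the
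Jordan type of $\cS$ dominates $[3,2^{q-1},1^{p-q-1}]$. The orbit of this type
has dimension $pq+p-q-1>m$.
\end{proof}

Finally, we show that the restriction to generic currents cannot be removed.
In the next result the dependence of $h$ on $u$ is arbitrary, and no
particular form of the bracket is assumed.

\begin{THEOREM}
\label{T_regular}
For $u$ in an open set, let $h(u)$ be a $G$-valued local function that is
holomorphic near a fixed jet at which $\Pi$ and all $x$-derivatives vanish.
If the brackets of $\cL^h(u)$ with $\cL^h(u')$ contain no derivatives of the
delta function, then $M$ is Hermitian.
\end{THEOREM}

\begin{proof}
Give $X$ weight $0$, and give $\Pi$ and $\partial$ weight $1$. The Taylor
expansion of $\cL^h$ starts in weight one with $\cL^{h_0}$, where $h_0(u;X)$
is the weight zero part of $h$. In the bracket of terms of weights $w_1$ and
$w_2$, the coefficient of $\delta'$ has weight $w_1+w_2-2$. Hence the brackets
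of $\cL^{h_0}$ contain no $\delta'$ either.

Put $\omega=g^{-1}\dd g$ and $c(u)=\frac12(u^{-1}-u)$, and identify $TM$ with
$\fp$ by means of $\omega_\fp$. Then
\be
 \Ad_{h_0^{-1}}\cL^{h_0}=c(u)\,\Pi+\alpha_u(\partial X),\qquad
 \alpha_u=\omega_\fk+\tfrac12(u^{-1}+u)\,\omega_\fp-h_0^{-1}\dd h_0.
\ee
The absence of $\delta'$ means that
\be
 c(u)\la b,\alpha_{u'}(a_\fp)\ra+c(u')\la a,\alpha_u(b_\fp)\ra=0
 \qquad(a,b\in\g).
\ee
Taking $b\in\fk$ shows that $\alpha_u$ has values in $\fp$. Taking $a,b\in\fp$
then gives $\alpha_u=c(u)J$, where $J(X)$ is a skew-symmetric endomorphism of
$\fp$ independent of $u$. Therefore
\be
 h_0^{-1}\dd h_0=\omega_\fk+\tfrac12u^{-1}(1-J)\,\omega_\fp
 +\tfrac12u\,(1+J)\,\omega_\fp.
\ee
The Maurer--Cartan equation of this form holds separately for each power of
$u$. The coefficient of $u^2$ says that $(1+J)\fp$ is Abelian, so $J\ne0$. The
coefficient of $u$ says that $(\nabla_VJ)W$ is symmetric in $V$ and $W$, where
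$\nabla$ is the Levi-Civita connection. But $\la(\nabla_VJ)W,Z\ra$ is
skew-symmetric in $W$ and $Z$, and these two symmetries force $\nabla J=0$.
So $J$ commutes with the curvature operators, which span $\ad\fk$. By Schur's
lemma the $\fk$-module $\fp$ is reducible, which characterizes the Hermitian
case.
\end{proof}

\section{Discussion}
\label{S_disc}

An invariant complex structure on the target is thus not necessary for
ultralocality. Its role can be taken over by a point of the twistor space that
is determined algebraically by the light-cone currents. By Theorem \ref{T_r},
the transition matrices of $\cL^h$ obey Sklyanin's quadratic bracket with the
rational $r$-matrix. The algebra (\ref{currents}) is also the usual input of
a lattice regularization by spin chains \cite{FR}. The spaces (\ref{list})
include the compact dual of $E_{8(8)}/SO(16)$, the scalar manifold of maximal
three-dimensional supergravity, and our formulae apply to that real form too.

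Our results are classical and local. The gauge transformation is complex
valued, it has in general several branches, and it is constructed only on the
regular set $\cR$. For real periodic fields one would like to understand the
monodromy of these branches and the behaviour of $\cS_\pm$ where a
configuration leaves $\cR$. We have not studied this, nor the quantization.

The negative results have a definite scope as well. For the excluded spaces,
among them the spheres $S^n$ with $n\ge3$ and the group manifolds, Theorem
\ref{T_class} rules out the form (\ref{Gaudin})--(\ref{currents}). Theorem
\ref{T_regular} rules out every ultralocal bracket reached by a gauge
transformation that is regular at vanishing currents. We have not excluded
singular gauge transformations leading to a different $r$-matrix or, in the
inner cases (a)--(c), to poles of higher order.

Lastly, Lemma \ref{L_residue} relates a nilpotent orbit to a ramified
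semisimple element of a loop algebra. This is the setting of the
Kazhdan--Lusztig map and of minimal reduction types \cite{KL,Yun}, which
suggested our choice of orbits, although the proofs do not use that theory. It
may provide a uniform explanation of the list in Theorem \ref{T_class}, and an
extension to cosets defined by automorphisms of higher order.

\end{document}
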